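\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\title{A short proof of the codegree threshold for\\ spanning tight components in $4$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Di Braccio, Hearn, Lada, Neve, and Zhang showed that minimum codegree $\lfloor n/4\rfloor$ forces a spanning tight component in an $n$-vertex $4$-uniform hypergraph. We give a short, self-contained proof of their theorem. The hardest step of the original argument, a bound on the number of tight components meeting a vertex, is replaced by a count of pairs inside a smallest obstruction.
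\end{abstract}

\section{Introduction}

A graph can only have a Hamilton cycle if it is connected, and by Dirac's theorem~\cite{Dirac} the two properties have essentially the same minimum degree threshold. For $k$-uniform hypergraphs, or \emph{$k$-graphs}, the corresponding necessary condition for many spanning structures is the following. Call two edges adjacent if they share $k-1$ vertices. The connected classes of edges under this adjacency are the \emph{tight components}, and a tight component is \emph{spanning} if its edges cover every vertex. The \emph{minimum codegree} of a $k$-graph is the largest $d$ such that any $k-1$ vertices lie together in at least $d$ edges.

Georgakopoulos, Haslegrave, Montgomery, and Narayanan~\cite{GHMN} conjectured that minimum codegree $n/k$ forces a spanning triangulated $(k-1)$-sphere, and proved this asymptotically for $k=3$. Such a sphere lies in a single tight component, which led Illingworth, Lang, M\"uyesser, Parczyk, and Sgueglia to isolate a weaker statement.

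\begin{conjecture}[\cite{ILMPS}]\label{conj}
If an $n$-vertex $k$-graph has minimum codegree at least $n/k$, then one of its tight components is spanning.
\end{conjecture}

The case $k=2$ is elementary, and the case $k=3$ is due to Mycroft (see~\cite[Corollary~7]{GHM}). For the analogous question under a vertex degree condition, see~\cite{ALLR}. Di Braccio, Hearn, Lada, Neve, and Zhang~\cite{DHLNZ} settled the case $k=4$ in the following form, and gave a construction showing that the bound cannot be lowered. Our aim is to give a simpler proof of their result.

\begin{thm}[\cite{DHLNZ}]\label{thm:main}
Let $H$ be a $4$-graph on $n\ge4$ vertices with minimum codegree at least $\lfloor n/4\rfloor$. Then $H$ has a spanning tight component.
\end{thm}

Like the authors of~\cite{DHLNZ}, we pass to a statement about colourings of triples. A colour is \emph{spanning} if the triples of that colour cover every vertex.

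\begin{thm}[\cite{DHLNZ}]\label{thm:col}
Let $n\ge4$, and colour the triples of an $n$-element set so that each triple belongs to at least $\lfloor n/4\rfloor$ monochromatic copies of $K_4^{(3)}$. Then some colour is spanning.
\end{thm}

The proof in~\cite{DHLNZ} studies a minimal vertex set on which no colour is spanning. Most of the work goes into showing that this set can be taken to have at most six vertices. This is done by proving that each vertex meets at most five colours~\cite[Lemma~3.1 and Section~4]{DHLNZ}, and then merging colours until at most six remain.

We need neither of these steps. Instead, we take a smallest set which cannot be \emph{built up one vertex at a time} using triples of one colour. If this set has $r$ vertices, then it carries $r$ colours which each cover at least $2r-5$ of its pairs. A pair is covered by at most three colours, so $r(2r-5)\le 3\binom r2$. This gives $r\le7$ at once, and equality is easily excluded. The same count leaves very little freedom when $r=6$.

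Several ingredients are taken from~\cite{DHLNZ}, whose strategy has a precursor in Mycroft's argument. These are the colouring formulation, Observation~\ref{obs:local}, and the plan of averaging over the vertices outside a minimal obstruction. The ideas of exchanging a vertex of a six-vertex obstruction and of counting its $4$-subsets also appear there. The new ingredients are the stronger notion of obstruction, the resulting bound on its size, and the treatment of the cases $r=5,6$ without a bound on the total number of colours. No result from the literature is assumed.

\paragraph{Organisation.} Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:main} we state two counting lemmas and deduce both theorems from them. The lemmas are proved in Sections~\ref{sec:size} and~\ref{sec:six}, and Section~\ref{sec:remarks} contains some closing remarks.

\section{Notation}\label{sec:notation}

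We abbreviate $\{a,b,c\}$ to $abc$, and write $T-v$ and $T+x$ for $T\setminus\{v\}$ and $T\cup\{x\}$. Let $\chi$ be a colouring of the triples of a set $V$. Its restriction to the triples inside $T\subseteq V$ is denoted by $\chi[T]$. A $4$-set is \emph{monochromatic} if its four triples have one colour, and \emph{rainbow} if they have four different colours. For a triple $e$, let
\[
K(e)=\{x\in V\setminus e : e+x \text{ is monochromatic}\}.
\]
A colour \emph{covers} a vertex or a pair if some triple of that colour contains it. When a set $T$ is fixed, $t(c)$ denotes the number of triples of colour $c$ in $\chi[T]$, and $s(c)$ denotes the number of pairs contained in these triples. A pair in $T$ is \emph{full} if it is covered by three colours in $\chi[T]$.

\section{Overview and proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:col}]
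Every triple lies in an edge of $H$, and the edges containing a given triple are pairwise adjacent. Colour each triple by the tight component containing these edges. Every edge of $H$ is then a monochromatic $4$-set, so Theorem~\ref{thm:col} gives a spanning colour, that is, a spanning tight component.
\end{proof}

From now until the end of Section~\ref{sec:six}, we suppose that $\chi$ is a counterexample to Theorem~\ref{thm:col} on a set $V$ of $n\ge4$ vertices. Thus no colour is spanning, and $|K(e)|\ge\lfloor n/4\rfloor\ge (n-3)/4$ for every triple $e$. We start with the local consequences of this bound, which come from~\cite[Section~3]{DHLNZ}.

\begin{obs}\label{obs:local}
The colouring $\chi$ has the following properties.
\begin{enumerate}
\item\label{loc:same} If triples $e,e'$ share two vertices and $K(e)\cap K(e')\ne\emptyset$, then $\chi(e)=\chi(e')$.
\item\label{loc:rainbow} No $4$-set is rainbow.
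\item\label{loc:pair} No pair is covered by four colours.
\end{enumerate}
\end{obs}

\begin{proof}
If $x\in K(e)\cap K(e')$, then the triple $(e\cap e')+x$ has both the colour of $e$ and the colour of $e'$, proving~\ref{loc:same}. If~\ref{loc:rainbow} or~\ref{loc:pair} fails, there are triples $e_1,\dots,e_4$ of different colours, any two of which share two vertices. The sets $K(e_i)$ are disjoint by~\ref{loc:same}. They also avoid $e_1\cup\dots\cup e_4$, since $x\in K(e_i)\cap e_j$ would put $e_j$ inside the monochromatic set $e_i+x$. Hence $n\ge4\lfloor n/4\rfloor+4$, which is false.
\end{proof}

The proof rests on the following definition.

\begin{defn}
A colour $c$ \emph{fills} a set $S\subseteq V$ with $|S|\ge3$ if $S$ can be ordered so that each vertex after the second forms a triple of colour $c$ with some two earlier vertices. Among the sets of at least three vertices that are filled by no colour, those of minimum size are called \emph{critical}.
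\end{defn}

A colour that fills $S$ is spanning in $\chi[S]$. So $V$ is filled by no colour, and critical sets exist. Let $r$ be their common size. Every triple is filled by its own colour, so $r\ge4$. Given a critical set $T$, choose for each $v\in T$ a colour $c_v$ that fills $T-v$.

\begin{obs}\label{obs:crit}
Let $T$ be critical and let $v\in T$.
\begin{enumerate}
\item\label{crit:miss} In $\chi[T]$, the colour $c_v$ covers every vertex except $v$, and does not cover $v$. In particular, the colours $c_v$ with $v\in T$ are distinct.
\item\label{crit:count} We have $t(c_v)\ge r-3$ and $s(c_v)\ge2r-5$. If $s(c_v)=2r-5$, then $t(c_v)=r-3$.
\end{enumerate}
\end{obs}

\begin{proof}
Fix an ordering showing that $c_v$ fills $T-v$. If a triple of colour $c_v$ in $T$ contained $v$, then appending $v$ would show that $c_v$ fills $T$. This proves~\ref{crit:miss}.

For~\ref{crit:count}, consider the graph of pairs covered by $c_v$ in $\chi[T]$. The first two vertices are adjacent. Each of the other $r-3$ vertices is the last vertex of a triple of colour $c_v$, and so has at least two earlier neighbours. This gives both bounds. If $s(c_v)=2r-5$, then each of these $r-3$ vertices has exactly two earlier neighbours, and so is the last vertex of exactly one such triple.
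\end{proof}

Counting covered pairs yields the next two lemmas, which are proved in Sections~\ref{sec:size} and~\ref{sec:six}.

\begin{lem}\label{lem:size}
We have $r\in\{5,6\}$.
\end{lem}

\begin{lem}\label{lem:six}
If $r=6$, then the following hold for every critical set $T$.
\begin{enumerate}
\item\label{six:colours} The only colours in $\chi[T]$ are the six colours $c_v$.
\item\label{six:clique} At most one $4$-subset of $T$ is monochromatic.
\item\label{six:full} At most one pair in $T$ is not full.
\end{enumerate}
\end{lem}

To finish, we count how many of the sets $K(e)$ with $e\subseteq T$ can contain a given vertex outside $T$. In both cases the answer will be too small for the bound $|K(e)|\ge\lfloor n/4\rfloor$.

\begin{proof}[Proof of Theorem~\ref{thm:col}]
By Lemma~\ref{lem:size}, there are two cases.

\medskip
\noindent\textbf{Case $r=5$.} Let $T$ be critical. It has ten triples, so by Observation~\ref{obs:crit} each colour $c_v$ appears exactly twice in $\chi[T]$, and no other colour appears. The triple $T\setminus\{v,w\}$ has colour $c_v$ or $c_w$, and we draw an arc $v\to w$ if it has colour $c_v$. This defines a tournament on $T$ with all in- and out-degrees equal to $2$. Two triples share two vertices exactly when their arcs meet.

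No $4$-subset of $T$ is monochromatic, so the ten sets $K(e)$ with $e\subseteq T$ lie in $V\setminus T$. As $10\lfloor n/4\rfloor>2(n-5)$, some vertex $x\notin T$ lies in three of them. Two of the three corresponding arcs meet, so they have the same colour by Observation~\ref{obs:local}\ref{loc:same}. Call them $p\to a$ and $p\to b$. The third arc has a different colour, so it meets neither of these. Call it $q\to d$, so that $T=\{p,q,a,b,d\}$. Now $x$ lies in $K(qbd)$, $K(qad)$ and $K(pab)$, whence
\[
\chi(qax)=\chi(qbx)=c_p\qquad\text{and}\qquad\chi(pax)=\chi(pbx)=c_q.
\]
The in-neighbours of $p$ are $q$ and $d$, and hence those of $q$ are $a$ and $b$. So each of $a,b,d$ has exactly one out-neighbour in $\{p,q\}$, and therefore exactly one in $\{a,b,d\}$. This means that $pqa$, $pqb$ and $pqd$ have the colours $c_a$, $c_b$ and $c_d$ in some order. By Observation~\ref{obs:local}\ref{loc:pair}, $\chi(pqx)$ is also one of these three colours. It differs from $\chi(pqa)$ or from $\chi(pqb)$, so $pqax$ or $pqbx$ is rainbow, a contradiction.

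\medskip
\noindent\textbf{Case $r=6$.} By Lemma~\ref{lem:six}\ref{six:colours}, the colour $c_v$ is determined by the critical set $T$ and the vertex $v$: it is the only colour of $\chi[T]$ that does not cover $v$ there. It might still cover $v$ elsewhere in $\chi$. Choose $T$ to maximise the number of vertices $v\in T$ which lie in no triple of colour $c_v$ anywhere in $\chi$. By Observation~\ref{obs:local}\ref{loc:pair}, a full pair receives no further colour from outside $T$, so
\begin{equation}\label{eq:full}
\text{if $ab\subseteq T$ is full and $x\notin T$, then $\chi(abx)=c_w$ for some $w\in T\setminus\{a,b\}$.}
\end{equation}

\begin{claim}\label{cl:swap}
Let $v\in T$ and $x\notin T$, and suppose that $\chi(abx)\notin\{c_a,c_b,c_v\}$ for all pairs $ab\subseteq T-v$. Then $T'=T-v+x$ is critical. In $T'$, the colour associated with $x$ is $c_v$, and the other five vertices keep their colours.
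\end{claim}

\begin{proof}
In $\chi[T']$, the colour $c_v$ does not cover $x$, and $c_w$ does not cover $w$ for $w\in T-v$. By~\eqref{eq:full} and Lemma~\ref{lem:six}, any colour outside these six appears at most once in $\chi[T']$. So no colour fills $T'$, and $T'$ is critical. By Lemma~\ref{lem:six}\ref{six:colours} and Observation~\ref{obs:crit}, $\chi[T']$ has six colours, each appearing at least three times. These must be the six colours of $\chi[T]$, associated with the vertices as stated.
\end{proof}

\begin{claim}\label{cl:outside}
We have $\chi(abx)\notin\{c_a,c_b\}$ for all pairs $ab\subseteq T$ and all $x\notin T$.
\end{claim}

\begin{proof}
Suppose that $\chi(pqx)=c_p$ with $pq\subseteq T$ and $x\notin T$. Then $pq$ is not full by~\eqref{eq:full}, so every pair in $T-p$ is full by Lemma~\ref{lem:six}\ref{six:full}. The colour $c_p$ covers all of $T$ in $\chi$ but is not spanning, so some $y\notin T$ lies in no triple of colour $c_p$. By~\eqref{eq:full}, Claim~\ref{cl:swap} applies to $p$ and $y$. The critical set $T-p+y$ contradicts the choice of $T$.
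\end{proof}

For each $v\in T$, let $E_v$ consist of three triples witnessing that $c_v$ fills $T-v$. Together they cover five vertices. Moreover, any $j\ge1$ of them cover at least $2j+1$ pairs, because each has a different last vertex. Let $E$ be the union of the sets $E_v$, so that $|E|=18$.

\begin{claim}\label{cl:four}
For each $x\notin T$, the family $F=\{e\in E: x\in K(e)\}$ has at most four members.
\end{claim}

\begin{proof}
Consider the $15$ triples $abx$ with $ab\subseteq T$. If $ab$ lies in a member of $F\cap E_v$, then $\chi(abx)=c_v$. Suppose first that all six colours $c_v$ occur on these triples. Then each $c_v$ occurs at least $2|F\cap E_v|+1$ times, so $2|F|+6\le15$ and $|F|\le4$.

Now suppose that some $c_v$ does not occur. By Claims~\ref{cl:swap} and~\ref{cl:outside}, the set $T-v+x$ is critical. Each $e\in F$ avoiding $v$ gives a monochromatic $4$-set $e+x$ inside it, so there is at most one such $e$ by Lemma~\ref{lem:six}\ref{six:clique}. The other members of $F$ define a graph on the five vertices of $T-v$, with edges $e-v$. By Observation~\ref{obs:local}\ref{loc:same}, the edges in a component of this graph come from a single $E_w$. So a component has at most three edges, and it is not a triangle, since $E_w$ covers five vertices. The graph is therefore a disconnected forest, and has at most three edges. Again $|F|\le4$.
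\end{proof}

By Lemma~\ref{lem:six}\ref{six:clique}, there are at most four pairs $(e,x)$ with $e\in E$ and $x\in K(e)\cap T$. Together with Claim~\ref{cl:four}, this gives
\[
4(n-3)\le 18\lfloor n/4\rfloor\le\sum_{e\in E}|K(e)|\le4(n-6)+4,
\]
a contradiction.
\end{proof}

\section{Bounding the size of a critical set}\label{sec:size}

Let $T$ be critical. By Observation~\ref{obs:local}\ref{loc:pair}, summing over all colours $c$ in $\chi[T]$ gives
\begin{equation}\label{eq:pairs}
\sum_c s(c)\le3\binom r2-\#\{\text{pairs in $T$ that are not full}\}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
If $r=4$, then the four distinct colours $c_v$ make $T$ rainbow, contrary to Observation~\ref{obs:local}\ref{loc:rainbow}. In the other direction, Observation~\ref{obs:crit} and~\eqref{eq:pairs} give $r(2r-5)\le3\binom r2$, that is, $r\le7$. If $r=7$, then equality holds, so $\chi[T]$ has only the seven colours $c_v$, and $s(c_v)=9$ for each of them. Then $t(c_v)=4$ for each $v$, which accounts for only $28$ of the $35$ triples in $T$.
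\end{proof}

\section{Critical sets on six vertices}\label{sec:six}

\begin{proof}[Proof of Lemma~\ref{lem:six}]
The set $T$ has $20$ triples, and $\sum_c s(c)\le45$ by~\eqref{eq:pairs}. By Observation~\ref{obs:crit}, each $c_v$ has $t(c_v)\ge3$ and $s(c_v)\ge7$, and $s(c_v)=7$ implies $t(c_v)=3$.

\ref{six:colours} A seventh colour would cover at least three pairs, forcing $s(c_v)=7$ and $t(c_v)=3$ for all $v$. But then two triples are left over. They contribute at least $5$ to $\sum_c s(c)$, and $42+5>45$.

\ref{six:clique} The colour of a monochromatic $4$-set covers five vertices in $\chi[T]$, so it has at least five triples. Hence it has exactly five, and every other colour has three. Five triples cannot contain two copies of $K_4^{(3)}$.

\ref{six:full} Suppose that two pairs are not full, so that $\sum_c s(c)\le43$. Then five of the colours have $s=7$ and $t=3$. The sixth, say $c_z$, has $t=5$ and hence $s=8$. In particular $\sum_c s(c)=43$. Deleting two disjoint edges from $K_5$ leaves only four triangles, so the two pairs in $T-z$ not covered by $c_z$ in $\chi[T]$ must meet. Thus we can write $T-z=\{a,b,p,q,w\}$ so that the triples of colour $c_z$ are $abw$ and the four triples in $abpq$.

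Each of the fifteen $4$-subsets of $T$ contains two triples of the same colour, by Observation~\ref{obs:local}\ref{loc:rainbow}. The colour $c_z$ accounts for just three of them, namely $abpq$, $abpw$ and $abqw$. Each of the other five colours has three triples, and so accounts for at most three. Since twelve $4$-sets remain, at least two of these colours account for exactly three. The three triples of such a colour pairwise share two vertices and together cover five, so they contain a common pair.

Including $ab$, we have found three pairs which each lie in three triples of one colour. A pair lies in only four triples of $T$, so these pairs are distinct and none is full. Now~\eqref{eq:pairs} gives $\sum_c s(c)\le42$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\paragraph{The role of the codegree.} Lemmas~\ref{lem:size} and~\ref{lem:six} use the codegree condition only through the absence of rainbow $4$-sets and of pairs covered by four colours. These two properties alone do not give a spanning colour, as the colourings on five and six vertices in~\cite[Figure~1]{DHLNZ} show. So some further use of the codegree, such as the averaging in Section~\ref{sec:main}, is necessary. Our argument bypasses the five-colour bound of~\cite[Lemma~3.1]{DHLNZ} and does not reprove it.

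\paragraph{Higher uniformities.} For Conjecture~\ref{conj} with $k\ge5$, one would colour $(k-1)$-sets and count covered $(k-2)$-sets. For fixed $k$, filling guarantees only $O(r)$ covered sets per colour, or $O(r^2)$ in total, whereas the upper bound corresponding to~\eqref{eq:pairs} has order $r^{k-2}$. The count therefore no longer bounds the size of a critical set. It would be interesting to find a stronger notion of filling for which it does.

\end{document}
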